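\documentclass[letterpaper,12pt,reqno]{amsart}
\usepackage[margin=2.9cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{tikz-cd}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cin}{\subseteq}
\newcommand{\id}{\operatorname{id}}
\newcommand{\core}{\operatorname{core}}
\newcommand{\md}{\operatorname{mid}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Map}{\mathsf{Map}}
\newcommand{\Fun}{\mathsf{Fun}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\Aut}{\mathsf{Aut}}
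\newcommand{\Ar}{\mathsf{Ar}}
\newcommand{\Sset}{S^{\operatorname{set}}_{\bullet}}
\newcommand{\Sm}{S^{\langle m\rangle}}
\newcommand{\Pl}{P^{\triangleleft}}
\newcommand{\arxiv}[1]{\href{http://arxiv.org/abs/#1}{arXiv:#1}}

\begin{document}

\title{Truncated 2-Segal spaces and algebraic $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Postnikov tower of the Waldhausen construction of a stable $\infty$-category, formed within 2-Segal spaces, converges to algebraic $K$-theory. In fact $K$-theory is a plus construction in 2-Segal spaces: it is obtained by killing one explicit homotopy class for each generator, and these classes may be taken in arbitrarily high degree. We prove a corresponding theorem for all higher Waldhausen constructions, and a version for exact $\infty$-categories which yields partial $K$-theory. As consequences, we compute the homotopy 2-Segal set of the Waldhausen construction, answer a question of Feller about equivalences in quasi-2-Segal sets, and show that truncated additive invariants are automatically grouplike.
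\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The 2-Segal spaces of Dyckerhoff-Kapranov \cite{DK}, found independently by G\'alvez-Kock-Tonks \cite{GKT} under the name of decomposition spaces, describe an associative composition which may have many values or none. Their central example is Waldhausen's $S_\bullet$ construction \cite{Waldhausen}, in which the composites of $a$ and $b$ are the extensions of $b$ by $a$. Much of the subject has grown by analogy with $\infty$-categories. In particular, Feller \cite{Feller} introduced quasi-2-Segal sets and showed that they model the same homotopy theory as complete 2-Segal spaces.

One basic tool has resisted this analogy. A quasi-category has a homotopy category, which detects its equivalences, and a tower of homotopy $n$-categories, which recovers it in the limit. For formal reasons a 2-Segal space also has a universal map to an $n$-truncated 2-Segal space for every $n$. However, Feller observes that already the left adjoint $\tau_2$ to the inclusion of 2-Segal sets is hard to describe, shows by an example that it can identify simplices which are not homotopic, and leaves open whether it detects equivalences \cite[\S 6.1, Appendix A.1]{Feller}. In this paper we compute the whole tower for the $S_\bullet$ construction of a stable $\infty$-category $\mcC$. The answer is the algebraic $K$-theory of $\mcC$.

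To see why, take a cofiber sequence $a\to e\to b$ and extend it to a 3-simplex
\[
\begin{tikzcd}[row sep=small, column sep=small]
0 \ar[r] & a \ar[r]\ar[d] & e \ar[r]\ar[d] & b\ar[d]\\
& 0\ar[r] & b\ar[r]\ar[d] & \Sigma a\oplus b\ar[d]\\
&& 0\ar[r] & \Sigma a\ar[d]\\
&&& 0
\end{tikzcd}
\]
of $S_\bullet(\mcC)$. Up to equivalence, the faces $013$ and $123$ do not depend on the extension. The extension class survives only in the automorphism of $\Sigma a\oplus b$ along which they are glued. A 2-Segal set cannot see this automorphism, so it must identify $e$ with $a\oplus b$. A 2-Segal groupoid might seem to do better. But the same diagram, taken in families, shows that the automorphism is in turn recorded by an element of $\pi_2$ at $\Sigma^2a\oplus b$, and so on. Losing homotopy groups in any degree therefore destroys all extension classes. The universal instances of these homotopy classes are the following.

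\vspace{2mm}
\noindent\textbf{Definition \ref{def:elementary}.} For $b\in\mcC$ and $j\geq 1$, the \emph{elementary class} $e_j(b)\in\pi_j(\core\mcC,\Sigma^{j-1}b\oplus b)$ is the class of the family of extensions given by the identity of $\Sigma^jb$.
\vspace{2mm}

Thus $e_1(b)$ is the elementary matrix $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ acting on $b\oplus b$. There is a canonical map
\[
\kappa\colon\core S_\bullet(\mcC)\to K(S_\bullet(\mcC)),
\]
whose target is the bar construction of the $K$-theory space $K(\mcC)$. Our main result gives $\kappa$ a universal property among all 2-Segal spaces.

\vspace{2mm}
\noindent\textbf{Theorems \ref{thm:main} and \ref{thm:thick}.} \emph{Let $G$ be a set of objects generating $\mcC$ as a thick subcategory, and let $Y$ be a 2-Segal space. A map $\core S_\bullet(\mcC)\to Y$ extends over $\kappa$ if and only if, for each $b\in G$, it kills $e_j(b)$ for some $j\geq 1$. In that case the space of extensions is contractible.}
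\vspace{2mm}

For perfect complexes over a ring, a single class of any chosen degree suffices. The theorem resembles the universal property of Quillen's plus construction, but it needs no stabilization and no hypothesis that exact sequences split.

The phenomenon is not confined to dimension two. Theorem \ref{thm:main} is proved for the higher Waldhausen constructions $\Sm_\bullet(\mcC)$ and $2m$-Segal spaces, for every $m\geq 1$, with all objects $b$ in place of $G$ and with $j>m$. It determines all of their truncations.

\vspace{2mm}
\noindent\textbf{Corollary \ref{cor:truncation}.} \emph{The universal $n$-truncated $2m$-Segal space under $\core\Sm_\bullet(\mcC)$ is
\[
[k]\longmapsto\tau_{\leq n}K(\Sm_k(\mcC))\simeq(\tau_{\leq n}K(\mcC))^{\binom km}.
\]
In particular, its Postnikov tower converges to $K(\Sm_\bullet(\mcC))$.}
\vspace{2mm}

Hence Postnikov towers of 2-Segal spaces need not converge to the space one started with. There are even nontrivial complete 2-Segal spaces all of whose truncations are a point. No truncated 2-Segal quotient of $S_\bullet(\mcC)$ can play the role of the triangulated homotopy category of $\mcC$, and Feller's question about equivalences has a negative answer (Corollary \ref{cor:equivalences}).

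For an exact $\infty$-category, killing elementary matrices need not make the edges invertible. It produces instead the partial $K$-theory $K^\partial$ of Yuan \cite{Yuan}.

\vspace{2mm}
\noindent\textbf{Theorem \ref{thm:exact}.} \emph{For an exact $\infty$-category $\mcE$, the bar construction of $K^\partial(\mcE)$ is the universal 2-Segal space under $\core S_\bullet(\mcE)$ in which every $e_1(b)$ is killed.}
\vspace{2mm}

It follows that the homotopy 2-Segal set of $S_\bullet(\mcE)$ is the nerve of the Grothendieck monoid of $\mcE$ (Corollary \ref{cor:tau2}). Our last result does not mention 2-Segal spaces at all.

\vspace{2mm}
\noindent\textbf{Corollary \ref{cor:additive}.} \emph{Every additive functor from stable $\infty$-categories to truncated spaces is grouplike. The map $\core\to\tau_{\leq n}K$ is initial among maps to $n$-truncated additive functors.}
\vspace{2mm}

The known universal properties of $K$-theory build in group completion. This is true of the theorems of Blumberg-Gepner-Tabuada \cite{BGT} and Barwick \cite{Barwick} (see also \cite{HLS}), and of the theory of determinant functors \cite{Deligne}, \cite{MTW}. Yuan drops group completion but imposes the Segal condition; see \cite{Jansen} for a further study of his construction. Raptis \cite{Raptis:higher} compares $K$-theory with constructions made from homotopy $n$-categories, after geometric realization. Here neither inverses nor the Segal condition are imposed, and both are consequences of truncation. Our proofs use the higher Waldhausen constructions of Hesselholt-Madsen \cite{HM} and Poguntke \cite{Poguntke} in the form given by Dyckerhoff-Jasso-Walde \cite{DJW}, together with Walde's description of the higher Segal conditions \cite{Walde}. The 3-simplex above was suggested by the example in \cite[Appendix A.1]{Feller}. We do not determine the higher truncations for exact $\infty$-categories which are not stable.

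\subsection{Organization}
Section \ref{sec:background} collects the background. In Section \ref{sec:descent}, we define elementary classes and show that killing them in one degree kills them in all degrees. In Section \ref{sec:grouplike}, we study higher Segal spaces with a group structure. These two ingredients are combined in Section \ref{sec:main} to prove the main theorem. Section \ref{sec:2segal} treats the refinements for 2-Segal spaces, and Section \ref{sec:applications} gives the applications. The appendix contains remarks on Hall algebras and on weaker Segal conditions.

\section{Background}\label{sec:background}

\subsection{Simplicial spaces}
We work in the $\infty$-category of simplicial spaces, so limits and colimits are homotopy limits and colimits. We evaluate a simplicial object $Y$ on any nonempty finite linearly ordered set $J$, writing $Y(J)$, and we write $|Y|$ for its geometric realization. A simplicial space is \emph{reduced} if $Y_0$ is contractible, and \emph{$n$-truncated} if every $Y_k$ is $n$-truncated. A map \emph{kills} a homotopy class if it sends it to zero. Stable $\infty$-categories are assumed to be small, and $\core$ denotes the maximal $\infty$-groupoid.

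\subsection{Higher Segal conditions}
Let $m\geq 1$, and let $I\cin[N]$ consist of $m+1$ pairwise non-adjacent elements. A simplicial space $Y$ determines a cube
\begin{equation}\label{eq:cube}
U\longmapsto Y([N]\smallsetminus U),\qquad U\cin I.
\end{equation}
We say that $Y$ is \emph{upper $2m$-Segal} if this cube is cartesian whenever $N\notin I$, \emph{lower $2m$-Segal} if it is cartesian whenever $0\notin I$, and \emph{$2m$-Segal} if both hold. It is \emph{lower $(2m-1)$-Segal} if the cube is cartesian for every $I$. These definitions agree with those in terms of cyclic polytopes by \cite{Walde} and \cite{Poguntke}; see \cite[\S 2]{Hackney}. The cube \eqref{eq:cube} is cartesian precisely when $Y$ is local for $\Lambda^I[N]\hookrightarrow\Delta[N]$, where $\Lambda^I[N]$ is the union of the faces $d_i\Delta[N]$ with $i\in I$.

Every Segal space is 2-Segal. If $Y$ is 2-Segal, then its left path space $\Pl Y$, given by $[k]\mapsto Y([0]\star[k])$, is a Segal space \cite[Thm.~6.3.2]{DK}. Its objects are the edges of $Y$, and a 2-simplex $\sigma$ of $Y$ is a morphism $d_2\sigma\to d_1\sigma$.

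\subsection{Higher Waldhausen constructions}
Let $\Delta(m,k)$ be the poset of monotone maps $[m]\to[k]$. Given a stable $\infty$-category $\mcC$, let $\Sm_k(\mcC)\cin\Fun(\Delta(m,k),\mcC)$ be the full subcategory of diagrams $A$ satisfying the following conditions \cite{DJW}.
\begin{itemize}
\item[(S1)] If $\sigma$ is not injective, then $A(\sigma)\simeq0$.
\item[(S2)] For every injective $\rho\colon[m+1]\to[k]$, the cube $U\mapsto A(\rho^U)$ indexed by the subsets $U\cin[m]$ is bicartesian. Here $\rho^U(r)$ is $\rho(r+1)$ if $r\in U$ and $\rho(r)$ otherwise.
\end{itemize}
For $m=1$ this is the usual $S_k(\mcC)$. A monotone map $\alpha\colon[j]\to[k]$ induces an exact functor $\alpha^*$ by precomposition, and an inequality $\alpha\leq\beta$ induces a natural transformation $\alpha^*\to\beta^*$, compatibly with composition. We have $\Sm_k(\mcC)\simeq0$ for $k<m$. Evaluation at the identity identifies $\Sm_m(\mcC)$ with $\mcC$, so that $\sigma^*A=A(\sigma)$ for $\sigma\in\Delta(m,k)$.

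The simplicial space $\core\Sm_\bullet(\mcC)$ is a commutative monoid under direct sum. It is $2m$-Segal, by \cite[Thm.~7.3.3]{DK} for $m=1$ and by \cite{DJW} in general.

\subsection{$K$-theory and additivity}\label{sub:K}
The $K$-theory space is $K(\mcC)=\Omega|\core S_\bullet(\mcC)|$. It is a grouplike commutative monoid, or equivalently a connective spectrum, and it receives a natural monoid map from $\core\mcC$.

We follow the terminology of \cite[\S 2]{HLS}. A functor $F$ from stable $\infty$-categories to spaces with $F(0)\simeq\ast$ is \emph{additive} if it takes split Verdier squares to pullbacks. These are the cartesian squares in which two parallel functors each have fully faithful adjoints on both sides. Additive functors preserve finite products, and so take values in commutative monoids. For example, $\core$ is additive but not grouplike. We use three facts, all proved in \cite{HLS}.
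\begin{enumerate}
\item A functor $F$ preserving finite products is additive and grouplike if and only if source and target induce an equivalence $F(\Ar\,\mcC)\to F(\mcC)^2$ for all $\mcC$. Such an $F$ takes cofiber sequences of exact functors to sums, and the Segal maps $F(S_q(\mcC))\to F(\mcC)^q$ are equivalences.
\item (Additivity.) The functor $K$ is additive.
\item (Universality.) The map $\core\to K$ is initial among maps to grouplike additive functors.
\end{enumerate}

\subsection{The plus construction}\label{sub:plus}
Let $T$ be a space with a perfect normal subgroup $\Pi$ chosen in the fundamental group of each component. There is an acyclic map $T\to T^+$ with kernel $\Pi$ on fundamental groups. For every space $T'$, the map $\Map(T^+,T')\to\Map(T,T')$ is the inclusion of the components of those maps which kill $\Pi$; see \cite{HH} and \cite{Raptis:acyclic}. Thus $(T,\Pi)\mapsto T^+$ is left adjoint to the functor $T'\mapsto(T',1)$, where maps of pairs are required to preserve the subgroups. It preserves finite products, because a product of acyclic maps is acyclic.

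\section{Elementary classes}\label{sec:descent}

In this section, we turn the argument from the introduction into a precise statement for every $m$. From here through Section \ref{sec:main}, we fix $m\geq1$ and a stable $\infty$-category $\mcC$, and we write
\[
\mcS_\bullet=\Sm_\bullet(\mcC),\qquad X=\core\mcS_\bullet.
\]

\subsection{Degenerate objects}
We begin with the objects $s^*b$, where $s\colon[k]\to[m]$ is surjective and $b\in\mcC$. Their role as generators is familiar from \cite{Dyckerhoff} and \cite{DJW}, but we include the short proofs.

\begin{lem}\label{lem:adjoint}
Let $s\colon[k]\to[m]$ be a surjection with least section $\mu$. Then restriction along $\mu$ is an equivalence $\Map(s^*b,A)\to\Map(b,A(\mu))$ for all $A\in\mcS_k$. Moreover, $(s^*b)(\sigma)\simeq0$ unless $\sigma\geq\mu$.
\end{lem}

\begin{proof}
The relations $s\mu=\id$ and $\mu s\leq\id$ give an adjunction $s^*\dashv\mu^*$ whose unit is the identity. By (S1), the object $(s^*b)(\sigma)$ vanishes unless $\sigma$ is a section of $s$.
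\end{proof}

\begin{lem}\label{lem:filtration}
The following hold for every $k$.
\begin{enumerate}
\item There is a finite sequence $\id=T_0\to T_1\to\dots\to T_p\simeq0$ of exact endofunctors of $\mcS_k$ in which each cofiber has the form $s^*g$, for a surjection $s\colon[k]\to[m]$ and an exact functor $g\colon\mcS_k\to\mcC$.
\item Every $A\in\mcS_k$ is equivalent to $d_{k+1}A'$ for some $A'\in\mcS_{k+1}$ such that $A'(\sigma)\simeq0$ whenever $\sigma(0)=0$ and $\sigma(m)=k+1$.
\end{enumerate}
\end{lem}

\begin{proof}
An injection $\mu$ with $\mu(0)=0$ is the least section of a unique surjection $s$. Let $T_\mu A$ be the cofiber of the counit $s^*\mu^*A\to A$. Then $T_\mu A$ vanishes at $\mu$, and it agrees with $A$ at $\sigma$ unless $\sigma\geq\mu$. If we apply a collection of these functors in increasing lexicographic order, the result therefore vanishes at every $\mu$ that was used.

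For (1), use all such $\mu$. The resulting diagram vanishes at every simplex beginning with $0$. If $\sigma$ is injective and $\sigma(0)>0$, apply (S2) to $\rho=(0,\sigma)$. The last vertex of the cube is $\sigma$, and every other vertex either begins with $0$ or is not injective. Hence the diagram also vanishes at $\sigma$.

For (2), start with the degeneracy $s_kA$ and use those $\mu$ with $\mu(m)=k+1$. The corresponding surjections have $s^{-1}(m)=\{k+1\}$, so $d_{k+1}s^*\simeq0$ and the last face is unchanged.
\end{proof}

\subsection{Extensions and commutators}
For objects $a$ and $b$ of a stable $\infty$-category $\mcD$, let $\Ext(b,a)=\Map(b,\Sigma a)$, pointed by the zero map. Taking the middle term of an extension defines a map $\md\colon\Ext(b,a)\to\core\mcD$, naturally with respect to exact functors. On loop spaces it is the map $\Map(b,a)\to\Aut(a\oplus b)$ sending $u$ to $1+u$, for a suitable sign convention. For $c\in\mcD$, we write $\md_c(\xi)=\md(\xi)\oplus c$.

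\begin{defn}\label{def:elementary}
For $j\geq1$, the \emph{elementary class} $e_j(b)\in\pi_j(\core\mcC,\Sigma^{j-1}b\oplus b)$ is the image under $\md$ of the identity in $\pi_j\Ext(b,\Sigma^{j-1}b)=\pi_0\Map(\Sigma^jb,\Sigma^jb)$. Its image under $\md_c$ is denoted by $e_j(b)\oplus c$.
\end{defn}

Any other element of $\pi_j\Ext(b,a)$ given by an equivalence $\Sigma^jb\to\Sigma a$ yields the same class up to a change of basepoint. Since $X_m=\core\mcC$, it makes sense to ask whether a map out of $X$ kills $e_j(b)$.

We first observe that the vanishing of elementary classes spreads to higher degrees after adding a summand. The proof is the Steinberg relation $[e_{12},e_{23}]=e_{13}$, taken in families.

\begin{lem}\label{lem:commutator}
Suppose that a map of spaces $g\colon\core\mcC\to T$ kills $e_j(b)\oplus a\oplus c$. Put $b'=\Sigma^{j-1}b$. Then $g\circ\md_{b'\oplus c}\colon\Ext(b,a)\to T$ is zero on $\pi_n$ for all $n\geq j$.
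\end{lem}

\begin{proof}
Let $x=a\oplus b'\oplus b\oplus c$, and let $u\in\pi_{j-1}\Map(b,b')$ correspond to the identity of $b'$. Every $w\in\pi_{n-1}\Map(b,a)$ is the composition product of $u$ with some $v\in\pi_{n-j}\Map(b',a)$. Pull these classes back to $P=S^{n-j}\times S^{j-1}$. In the group $[P,\Aut(x)]$ of pointed homotopy classes, matrix multiplication gives
\[
(1+v)(1+u)(1+v)^{-1}(1+u)^{-1}=1+w.
\]
The homomorphism to $[P,\Omega T]$ kills $1+u$ by assumption, so it kills $1+w$. The collapse map $P\to S^{n-1}$ has a section after one suspension, so $\pi_{n-1}\Omega T\to[P,\Omega T]$ is injective. The claim follows.
\end{proof}

\subsection{Descending in degree}
The Segal conditions let us move in the opposite direction. We need a version of \eqref{eq:cube} in which intervals are deleted.

\begin{lem}\label{lem:blocks}
Let $Y$ be upper $2m$-Segal. Let $I_0<\dots<I_m$ be nonempty intervals in a finite linearly ordered set $J$, each immediately followed by an element which lies in none of them. Then the cube $U\mapsto Y(J\smallsetminus\bigcup_{r\in U}I_r)$, indexed by $U\cin[m]$, is cartesian.
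\end{lem}

\begin{proof}
Delete the elements of each interval one at a time. This expresses the cube as a pasting of cubes of the form \eqref{eq:cube}, in which the deleted elements are pairwise non-adjacent and not maximal.
\end{proof}

The next lemma is the key step of the paper. For $k=m=1$, the simplex constructed in its proof is the one drawn in the introduction.

\begin{lem}\label{lem:descent}
Let $f\colon X\to Y$ be a map to an upper $2m$-Segal space. Given a surjection $s\colon[k]\to[m]$ and objects $b\in\mcC$ and $A\in\mcS_k$, there are an object $a\in\mcC$ and a pointed map $\delta\colon\Ext(s^*b,A)\to\Omega^m\Ext(b,a)$ with the following properties.
\begin{enumerate}
\item For every $c\in\mcC$, the map $f\circ\md$ factors as a composite of pointed maps
\[
\Ext(s^*b,A)\xrightarrow{\ \delta\ }\Omega^m\Ext(b,a)\xrightarrow{\ \Omega^m(f\circ\md_c)\ }\Omega^mY_m\longrightarrow Y_k.
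\]
\item If $k=m$, then $\delta$ is induced by an equivalence $A\simeq\Omega^ma$, and for all $c,c'\in\mcC$ the map $f\circ\md_{c'}$ also has such a factorization.
\end{enumerate}
\end{lem}

\begin{proof}
Put $I_r=s^{-1}(r)$ and $\mu_r=\min I_r$. Enlarge $[k]$ to an ordered set
\[
J=\{I_0<\nu_0<I_1<\nu_1<\dots<I_m<\nu_m\}
\]
by adding $m+1$ new elements. Extend $s$ to $\tilde s\colon J\to[m]$ by $\tilde s(\nu_r)=r$. Let $q\colon J\to[k+1]$ be the identity on $[k]$, with $q(\nu_r)=\mu_{r+1}$ for $r<m$ and $q(\nu_m)=k+1$. Choose $A'$ as in Lemma \ref{lem:filtration}(2), and define
\[
\tilde B=\tilde s^*b,\qquad\tilde A=q^*A',\qquad a=\tilde A(\nu_0,\dots,\nu_m).
\]
The objects $\tilde B$ and $\tilde A$ of $\mcS(J)$ restrict to $s^*b$ and $A$ on $[k]$.

For $U\cin[m]$, let $J_U=J\smallsetminus\bigcup_{r\in U}I_r$. Consider the cube of pointed spaces
\[
Q(U)=\Ext(\tilde B|_{J_U},\tilde A|_{J_U}).
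\]
The least section $\mu^U$ of $\tilde s|_{J_U}$ sends $r$ to $\nu_r$ if $r\in U$ and to $\mu_r$ otherwise. Lemma \ref{lem:adjoint} gives $Q(U)\simeq\Ext(b,\tilde A(\mu^U))$. In particular, restriction is an equivalence $Q(\varnothing)\simeq\Ext(s^*b,A)$, and $Q([m])=\Ext(b,a)$.

We claim that all other vertices of $Q$ are contractible. Let $U$ be a nonempty proper subset. If $r\in U$ and $r+1\notin U$ for some $r<m$, then $q\mu^U$ takes the value $\mu_{r+1}$ twice. Otherwise $m\in U$ and $0\notin U$, so $q\mu^U$ begins with $0$ and ends with $k+1$. In both cases $\tilde A(\mu^U)\simeq0$, as claimed. It follows that $\lim_{U\neq\varnothing}Q(U)\simeq\Omega^m\Ext(b,a)$. We let $\delta$ be the canonical map from $Q(\varnothing)$ to this limit.

Now take any $R\in\mcS(J)$. Sending $\xi$ to $f(\md(\xi)\oplus R|_{J_U})$ defines a map of cubes $Q(U)\to Y(J_U)$, and we use it to point the target cube. On nonempty $U$, this map factors through the diagram whose value is $Y(J_{[m]})=Y_m$ at $U=[m]$ and a point elsewhere. The limit of that diagram is $\Omega^mY_m$. By Lemma \ref{lem:blocks}, we have $Y(J)\simeq\lim_{U\neq\varnothing}Y(J_U)$. Passing to limits and then restricting from $J$ to $[k]$, we find that $f\circ\md_{R|_{[k]}}$ factors through $\Omega^m(f\circ\md_{R(\nu_0,\dots,\nu_m)})\circ\delta$.

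To obtain (1), let $t\colon J\to[m]$ send $\nu_r$ to $r$ and $I_r$ to $\max(r-1,0)$, and take $R=t^*c$. Then $R(\nu_0,\dots,\nu_m)=c$, while $R|_{[k]}\simeq0$ because $t|_{[k]}$ is not surjective.

Finally, suppose that $k=m$. Let $t'\colon J\to[m]$ be the identity on $[m]$, with $t'(\nu_r)=\min(r+1,m)$. Taking $R=t^*c\oplus t'^*c'$ gives the factorization in (2). In this case the sections of $\tilde s$ are exactly the $\mu^V$ for $V\cin[m]$, the diagram $\tilde B$ is constant on them, and $\mu^V$ lands in $J_U$ precisely when $V\supseteq U$. Restricting to these sections identifies the cube $Q$ with $U\mapsto\Ext(b,A'(q\mu^U))$. But $U\mapsto A'(q\mu^U)$ is the bicartesian cube of (S2) for $\rho=\id_{[m+1]}$. Hence $\delta$ is induced by an equivalence $A\simeq\Omega^ma$.
\end{proof}

\begin{defn}
A map $f\colon X\to Y$ is \emph{stably trivial at $b\in\mcC$} if there are $j\geq1$ and $c\in\mcC$ such that $f$ kills $e_j(b)\oplus a\oplus c$ for every $a\in\mcC$.
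\end{defn}

\begin{prop}\label{prop:descent}
Let $f\colon X\to Y$ be a map to an upper $2m$-Segal space, and let $b\in\mcC$.
\begin{enumerate}
\item If $j\geq1$ and $f$ kills $e_{j+m}(b)$, then it kills $e_j(b)\oplus c'$ for every $c'\in\mcC$. In particular, it is stably trivial at $b$.
\item If $f$ is stably trivial at $b$, then for every surjection $s\colon[k]\to[m]$ and every $A\in\mcS_k$, the map $f\circ\md\colon\Ext(s^*b,A)\to Y_k$ is zero on $\pi_n$ for all $n\geq0$.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), apply Lemma \ref{lem:descent}(2) with $A=\Sigma^{j-1}b$ and $c=0$. The map $\delta$ carries the identity in $\pi_j\Ext(b,A)$ to an element of $\pi_{j+m}\Ext(b,a)$ given by an equivalence, and $f\circ\md$ kills this element.

For (2), call $n$ \emph{good} if for every $a\in\mcC$ there is some $c$ such that $f\circ\md_c$ is zero on $\pi_n\Ext(b,a)$. All large $n$ are good by Lemma \ref{lem:commutator}. If $n+m$ is good, then Lemma \ref{lem:descent}(1) gives the desired conclusion in degree $n$, and its case $k=m$ shows that $n$ is good. We conclude by descending induction.
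\end{proof}

\section{Grouplike higher Segal spaces}\label{sec:grouplike}

The goal of this section is to recognize $K(\mcS_\bullet)$ among the upper $2m$-Segal spaces with a group structure. Let $L$ be the left adjoint to the inclusion of upper $2m$-Segal spaces into simplicial spaces.

\subsection{Products and simplicial spectra}
The first part of the following lemma is a higher analogue of the pushout-product results in \cite[\S 5]{Feller}.

\begin{lem}\label{lem:products}
Upper $2m$-Segal spaces form an exponential ideal, so $L$ preserves finite products. The unit $Z\to LZ$ is an equivalence in degrees less than $m$ and on geometric realizations.
\end{lem}

\begin{proof}
Let $Y$ be upper $2m$-Segal, and let $\Lambda^I[N]\hookrightarrow\Delta[N]$ be one of the defining inclusions. The prism $\Delta[N]\times\Delta[1]$ is an iterated pushout of copies of $\Delta[N+1]$ along copies of $\Delta[N]$, each of which projects onto $\Delta[N]$. By Lemma \ref{lem:blocks}, the space $Y$ is local for the inclusion of the preimage of $\Lambda^I[N]$ into each of these simplices. Hence $Y$ is local for $\Lambda^I[N]\times\Delta[1]\hookrightarrow\Delta[N]\times\Delta[1]$, which says that $Y^{\Delta[1]}$ is upper $2m$-Segal. Every $\Delta[k]$ is a retract of $\Delta[1]^k$, and every simplicial space is a colimit of simplices, so the first claim follows.

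The defining inclusions are bijective in degrees less than $m$, and are equivalences on realizations. Both properties define strongly saturated classes, so they pass to the unit.
\end{proof}

For a simplicial abelian group $A$, let $\bar A_k$ be the quotient of $A_k$ by the degenerate elements. The next lemma is a one-sided version of the classification in \cite[\S 4]{DJW}.

\begin{lem}\label{lem:spectra}
Let $E$ be a simplicial connective spectrum. Its underlying simplicial space is upper $2m$-Segal if and only if $\overline{(\pi_qE)}_k=0$ for all $q$ and all $k>m$. In that case it is $2m$-Segal.
\end{lem}

\begin{proof}
Consider the cube \eqref{eq:cube} for $E$, with $N\notin I$, and put $A=\pi_qE$. The operators $s_id_i$ for $i\in I$ are commuting idempotents of $A_N$, and they split the cube of homotopy groups. Taking fibers in one direction at a time, we see that $\pi_q$ of the total fiber is
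\[
\bigcap_{i\in I}\ker(s_id_i)\cong A_N\Big/\sum_{i\in I}s_iA_{N-1}.
\]
In particular the total fiber is connective, so the cube of spaces is cartesian exactly when these groups vanish for all $q$.

By the Dold-Kan decomposition, the displayed quotient is a sum of copies of $\bar A_k$, indexed by the surjections $t\colon[N]\to[k]$ with $t(i)\neq t(i+1)$ for all $i\in I$. Such a surjection has $k>m$. Conversely, every $k>m$ occurs, with $N=k+m$ and $I=\{0,2,\dots,2m\}$. This proves the equivalence. The condition on $\bar A_k$ is unchanged by reversing the order of simplices, which gives the last statement.
\end{proof}

\begin{cor}\label{cor:recognition}
Let $E\to E'$ be a map of simplicial connective spectra which are upper $2m$-Segal and vanish in degrees less than $m$. If $|E|\to|E'|$ is an equivalence, then so is $E\to E'$.
\end{cor}

\begin{proof}
The normalized complex of $\pi_qE$ is concentrated in degree $m$. The spectral sequence for the realization therefore gives $\pi_{q+m}|E|\cong\pi_qE_m$, and $\pi_qE_k$ is the sum of the $\binom km$ degenerate copies of $\pi_qE_m$. The same holds for $E'$.
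\end{proof}

\subsection{Levelwise $K$-theory}
Let $\kappa\colon X\to K(\mcS_\bullet)$ be the canonical map. The following proposition says that $|X|$ is an $m$-fold delooping of $K(\mcC)$. This is known for abelian categories \cite{Poguntke}, \cite{DJW}, and our proof adapts Waldhausen's proof of additivity \cite[\S 1.4]{Waldhausen}.

\begin{prop}\label{prop:realization}
The simplicial space $K(\mcS_\bullet)$ is $2m$-Segal, we have $K(\mcS_k)\simeq K(\mcC)^{\binom km}$, and $|\kappa|$ is an equivalence.
\end{prop}

\begin{proof}
By Lemma \ref{lem:filtration}(1) and additivity, the identity of $K(\mcS_k)$ is a signed sum of maps factoring through degeneracies $s^*\colon K(\mcC)\to K(\mcS_k)$. The first two claims now follow from Lemma \ref{lem:spectra} and the Dold-Kan decomposition.

Write $R(\mcC)=|X|$, viewed as a functor of $\mcC$. It preserves finite products and has connected values. We show that it is additive. Let $W=\core\Ar(\mcS_\bullet)$, so that $|W|=R(\Ar\,\mcC)$. Given a simplex $B\colon\Delta[k]\to X$, let $F_B$ be the pullback of the source map $W\to X$ along $B$. A $j$-simplex of $F_B$ consists of a map $\alpha\colon[j]\to[k]$ and a morphism $\alpha^*B\to A$ in $\mcS_j$.

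Since $\mcS_0\simeq0$, the part of $F_B$ over the vertex $0$ of $\Delta[k]$ maps by an equivalence to $X$ under the target map. For $\theta\colon[j]\to[1]$, the pointwise product $\theta\cdot\alpha$ is monotone and satisfies $\theta\cdot\alpha\leq\alpha$. The functors $\Delta(j,k)\to\mcS_j$ given by $\alpha\mapsto\alpha^*B$ are natural in $[j]$, as is composition in $\mcS_j$. Hence
\[
(\alpha,\ \alpha^*B\to A,\ \theta)\longmapsto(\theta\cdot\alpha,\ (\theta\cdot\alpha)^*B\to\alpha^*B\to A)
\]
defines a map $F_B\times\Delta[1]\to F_B$ over $X$. It deforms $F_B$ onto the part over $0$. Thus $F_B\to\Delta[k]\times X$ is an equivalence on realizations. Taking the colimit over the simplices $B$ of $X$, we obtain $|W|\simeq|X|\times|X|$.

By fact (1) of Subsection \ref{sub:K}, the simplicial space $R(S_\bullet(\mcC))$ is the bar construction of the connected monoid $R(\mcC)$. The constructions $S_q$ and $\Sm_k$ commute, and $\Omega$ commutes with realizations of pointed connected spaces. Therefore
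\[
|X|\simeq\Omega|R(S_\bullet(\mcC))|\simeq\big|[k]\mapsto\Omega|\core S_\bullet(\mcS_k)|\big|=|K(\mcS_\bullet)|,
\]
and this equivalence is $|\kappa|$.
\end{proof}

\section{The universal property of $K$-theory}\label{sec:main}

In this section, we construct $K(\mcS_\bullet)$ by killing elementary matrices and then imposing the Segal condition. The main theorem follows by combining this construction with Proposition \ref{prop:descent}.

\subsection{Killing elementary matrices}\label{sub:kill}
Let $x\in\mcS_k$. A decomposition $x\simeq(s^*b)^{\oplus3}\oplus y$, where $s\colon[k]\to[m]$ is surjective, gives a homomorphism $\SL_3(\ZZ)\to\pi_1(X_k,x)$. Let $\Pi(x)$ be the subgroup generated by the images of all such homomorphisms. It is normal, and it is perfect because $\SL_3(\ZZ)$ is perfect.

These subgroups are preserved by direct sums. They are also preserved by simplicial operators, since $\alpha^*s^*b$ is zero if $s\alpha$ is not surjective. By Subsection \ref{sub:plus}, the levelwise plus construction $X\to X^+$ is thus a map of commutative monoids in simplicial spaces. For every $Y$, it identifies $\Map(X^+,Y)$ with the union of the components of $\Map(X,Y)$ consisting of maps which kill $\Pi$ in every degree.

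\begin{prop}\label{prop:plus}
There is an equivalence $LX^+\simeq K(\mcS_\bullet)$ under $X$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:products}, the space $Z=LX^+$ is a commutative monoid which is contractible in degrees less than $m$, and $f\colon X\to Z$ is a monoid map. It kills $e_1(b)\oplus a\oplus b$ for all $a$ and $b$, so it is stably trivial at every object. By Proposition \ref{prop:descent}(2) with $n=0$, every cofiber sequence $A\to A'\to s^*b$ in $\mcS_k$ gives a relation
\[
[f(A')]=[f(A)]+[f(s^*b)]
\]
in $\pi_0Z_k$. Applying this to the sequence $A=T_0A\to\dots\to T_pA\simeq0$ from Lemma \ref{lem:filtration}(1), we see that $[f(A)]$ is invertible for every $A$.

Let $Z^\times\cin Z$ consist of the invertible components in each degree. Passing to units preserves limits of commutative monoids, so $Z^\times$ is upper $2m$-Segal. The map $X^+\to Z$ lands in $Z^\times$. By the universal property of $L$, the identity of $Z$ factors through $Z^\times$. Hence $Z$ is grouplike, and we may regard it as a simplicial connective spectrum.

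The map $\kappa$ kills $\Pi$, because $K$-theory spaces have abelian fundamental groups. Its target is $2m$-Segal, so it induces a monoid map $Z\to K(\mcS_\bullet)$. Each map $X_k\to|X|$ factors through $X_0\simeq\ast$, so every map from $X$ to a constant simplicial space kills $\Pi$. It follows that $|X|\simeq|X^+|\simeq|Z|$. Proposition \ref{prop:realization} and Corollary \ref{cor:recognition} now complete the proof.
\end{proof}

\begin{thm}\label{thm:main}
Let $\mcC$ be a stable $\infty$-category, let $m\geq1$, and let $Y$ be an upper $2m$-Segal space. Then
\[
\kappa^*\colon\Map(K(\Sm_\bullet(\mcC)),Y)\longrightarrow\Map(\core\Sm_\bullet(\mcC),Y)
\]
is an inclusion of components. For a map $f\colon\core\Sm_\bullet(\mcC)\to Y$, the following are equivalent.
\begin{enumerate}
\item The map $f$ extends over $\kappa$.
\item For every $b\in\mcC$ there is some $j>m$ such that $f$ kills $e_j(b)$.
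\item The map $f$ is stably trivial at every object.
\end{enumerate}
In particular, if there is a single $j\geq1$ such that $\pi_j(Y_m,y)=0$ for all $y$, then $\kappa^*$ is an equivalence.
\end{thm}

\begin{proof}
By Proposition \ref{prop:plus}, the map $\kappa^*$ is the inclusion of those maps which kill $\Pi$.

The space $\Ext(b,a)$ is a fiber of $(d_2,d_0)\colon\core S_2(\mcC)\to(\core\mcC)^2$. By additivity, its map to $K(\mcC)$ factors through a contractible space. So $\kappa$ kills every $e_j(b)$, and (1) implies (2). Proposition \ref{prop:descent}(1) shows that (2) implies (3).

Assume (3). The group $\SL_3(\ZZ)$ is normally generated by one elementary matrix. Its action on $(s^*b)^{\oplus3}\oplus y$ comes from $\pi_1\Ext(s^*b,A)$, where $A=(s^*b)^{\oplus2}\oplus y$. Proposition \ref{prop:descent}(2) with $n=1$ therefore shows that $f$ kills $\Pi$, proving (1). Finally, if $\pi_jY_m$ vanishes, then every $f$ satisfies (3).
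\end{proof}

\subsection{Postnikov towers}
The $n$-truncated objects in the $\infty$-category of $2m$-Segal spaces are those which are levelwise $n$-truncated. We can now read off the Postnikov tower of $X$ in this $\infty$-category.

\begin{cor}\label{cor:truncation}
For every $n\geq0$, the map from $\core\Sm_\bullet(\mcC)$ to the levelwise truncation $\tau_{\leq n}K(\Sm_\bullet(\mcC))$ is the initial map to an $n$-truncated $2m$-Segal space. The limit of the resulting tower is $K(\Sm_\bullet(\mcC))$.
\end{cor}

\begin{proof}
The truncation is $2m$-Segal by Lemma \ref{lem:spectra}. If $Y$ is $n$-truncated and $2m$-Segal, then
\[
\Map(\tau_{\leq n}K(\mcS_\bullet),Y)\simeq\Map(K(\mcS_\bullet),Y)\simeq\Map(X,Y).
\]
Limits are computed levelwise, and Postnikov towers of spaces converge.
\end{proof}

\begin{ex}
If $\mcC\neq0$, then $\pi_0\core\mcC$ is not a group, so $X$ is never the limit of its Postnikov tower. For an extreme case, let $\mcC$ consist of the spectra with countable homotopy groups. It has countable sums, so $K(\mcC)\simeq\ast$ by the Eilenberg swindle. Then $X$ is a nontrivial $2m$-Segal space, and every map from $X$ to a truncated $2m$-Segal space is constant.
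\end{ex}

\section{The 2-Segal case}\label{sec:2segal}

For $m=1$, the path space gives us additional tools. In this section, we use them to reduce the criterion of Theorem \ref{thm:main} to generators, and to treat exact $\infty$-categories.

By an \emph{exact $\infty$-category} $\mcE$ we mean a full subcategory of a stable $\infty$-category which contains $0$ and is closed under extensions. This includes ordinary exact categories, through their bounded derived $\infty$-categories. The category $S_k(\mcE)$ consists of the diagrams with values in $\mcE$, and we put $X=\core S_\bullet(\mcE)$. This is a reduced 2-Segal space \cite[Thm.~7.3.3]{DK}, and a commutative monoid under direct sum.

\subsection{Pulling back extensions}
For a 2-Segal space $Y$ and edges $x,y\in Y_1$, let $\Ext_Y(y,x)$ be the fiber of $(d_2,d_0)\colon Y_2\to Y_1\times Y_1$ over $(x,y)$. For $Y=X$ this is the space of extensions defined earlier.

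Given $\sigma\in Y_2$, consider the space of 3-simplices with $01$-edge $x$ and $123$-face $\sigma$. The face $d_2$ identifies it with $\Ext_Y(d_1\sigma,x)$, by the 2-Segal condition. The face $d_3$ then gives a map
\[
\sigma^*\colon\Ext_Y(d_1\sigma,x)\to\Ext_Y(d_2\sigma,x).
\]
Its homotopy class depends only on the morphism defined by $\sigma$ in the homotopy category $h\Pl Y$, and it is compatible with maps of 2-Segal spaces. For $Y=X$, it is the usual pullback of extensions along an admissible monomorphism.

\begin{lem}\label{lem:inclusions}
Let $W$ be a commutative monoid in reduced 2-Segal spaces, and let $g\colon W\to Y$ be any map to a 2-Segal space. Given a morphism $\sigma\colon y\to y'$ of $\Pl W$, define two morphisms $y\to y+y'$ by
\[
i_1=s_1y+s_0y',\qquad i_2=s_0y+\sigma.
\]
If $g(i_1)=g(i_2)$ in $h\Pl Y$, then $g\colon\Ext_W(y,x)\to\Ext_Y(gy,gx)$ is nullhomotopic for every $x$.
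\end{lem}

\begin{proof}
Define $p\colon\Ext_W(y,x)\to\Ext_W(y+y',x)$ by $p(\eta)=\eta+s_0y'$. The simplicial identities give the following faces, naturally in $\eta$.
\[
\begin{array}{c|ccc}
&d_0&d_2&d_3\\\hline
s_2\eta+s_0s_0y'&i_1&p(\eta)&\eta\\
s_1\eta+s_0\sigma&i_2&p(\eta)&s_1x+s_0y
\end{array}
\]
Hence $i_1^*p$ is the identity and $i_2^*p$ is constant. We conclude that
\[
g\simeq g\,i_1^*p\simeq g(i_1)^*g\,p\simeq g(i_2)^*g\,p\simeq g\,i_2^*p.\qedhere
\]
\end{proof}

Let $f\colon X\to Y$ be a map to a 2-Segal space, and let $F\colon h\Pl X\to h\Pl Y$ be the induced functor. If $f$ kills an element of $\pi_1(X_1,x)$, then $F$ sends the corresponding automorphism of $x$ to the identity.

\begin{cor}\label{cor:null}
If $f$ kills $e_1(b)$, then $F$ identifies the two inclusions $b\to b\oplus b$, and $\Ext_X(b,a)\to\Ext_Y(fb,fa)$ is nullhomotopic for every $a$.
\end{cor}

\begin{proof}
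The two inclusions differ by an element of $\SL_2(\ZZ)$, and this group is normally generated by an elementary matrix. Apply Lemma \ref{lem:inclusions} with $\sigma=\id_b$.
\end{proof}

\subsection{The kernel of a map}
When $\mcE=\mcC$ is stable, every morphism is an admissible monomorphism, and $h\Pl X$ is the homotopy category of $\mcC$.

\begin{thm}\label{thm:thick}
Let $\mcC$ be stable, and let $f\colon\core S_\bullet(\mcC)\to Y$ be a map to a 2-Segal space. The objects $b$ for which $f$ kills $e_j(b)$ form a thick subcategory which is independent of $j\geq1$. The map $f$ extends over $\kappa$ if and only if this subcategory is all of $\mcC$.
\end{thm}

\begin{proof}
Let $\mcN$ consist of the objects $b$ with $F(\id_b)=F(0_b)$, where $0_b$ is the zero endomorphism. Equivalently, $F(0\to b)$ is invertible.

If $f$ kills $e_j(b)$, then it kills $e_1(b)$ by Proposition \ref{prop:descent}(1). So $F$ identifies the two inclusions $b\to b\oplus b$, and composing with a projection shows that $b\in\mcN$. Conversely, if $b\in\mcN$, then on $\Ext_X(b,a)$ we have
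\[
f\simeq F(\id_b)^*f\simeq F(0_b)^*f\simeq f\,0_b^*,
\]
which is constant. Thus $f$ kills every $e_j(b)$.

It is clear that $\mcN$ contains $0$ and is closed under retracts. We claim that $F(u)$ is invertible if and only if the cofiber of $u$ lies in $\mcN$. The two face maps $d_1,d_0\colon\Pl\Pl Y\to\Pl Y$, given in degree $k$ by $d_1,d_0\colon Y_{k+2}\to Y_{k+1}$, are respectively a left and a right fibration of Segal spaces, by the 2-Segal conditions. Both therefore reflect invertibility. For $\sigma\in Y_2$, they send the morphism $s_1\sigma$ to $\sigma$ and to $s_0d_0\sigma$. So $\sigma$ is invertible if and only if $s_0d_0\sigma$ is, and the claim follows.

Given a cofiber sequence $a\to e\to b$, the morphisms $0\to a$, $a\to e$ and $0\to e$ have cofibers $a$, $b$ and $e$. The 2-out-of-3 property of isomorphisms now shows that $\mcN$ is thick. The last statement is Theorem \ref{thm:main}.
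\end{proof}

\subsection{Exact $\infty$-categories}
Let $X\to L_1X$ be the initial map to a Segal space. The space $L_1X$ is again reduced, so it is the bar construction of a monoid. By definition, this monoid is the \emph{partial $K$-theory} $K^\partial(\mcE)$ \cite[\S 4.1]{Yuan}. Define $\Pi$ and $X^+$ as in Subsection \ref{sub:kill}, using objects of $\mcE$ and $S_k(\mcE)$. Since suspensions are no longer available, we need new proofs of two steps.

\begin{lem}\label{lem:killPi}
If a map $f\colon X\to Y$ to a 2-Segal space kills $e_1(b)$ for every $b\in\mcE$, then it kills $\Pi$ in every degree.
\end{lem}

\begin{proof}
By Corollary \ref{cor:null}, all of the maps $\Ext_X(b,a)\to\Ext_Y(fb,fa)$ are nullhomotopic. We use only this property, which is unchanged by passing to opposites.

We begin in degree 2. By duality, it suffices to kill an elementary matrix acting on $(s_0b)^{\oplus3}\oplus y$. Put $x=(s_0b)^{\oplus2}\oplus y$, and consider the 3-simplex $z=s_2x\oplus s_0s_0b$, for which $d_2z=x\oplus s_0b$. Let $u\colon s_0s_0b\to s_2s_0b$ be the morphism which is the identity of $b$ on the edge $03$, and include $s_2s_0b$ as a summand of $s_2x$. The automorphism $1+u$ of $z$ restricts to the desired elementary matrix on $d_2z$. It restricts to the identity on the face $012$ and on the edge $23$. Hence it comes from a loop in a fiber of the map $X_3\to X_2\times X_1$ given by this face and this edge. That fiber is $\Ext_X(b,d_1x)$, and the corresponding fiber for $Y$ is $\Ext_Y(fb,fd_1x)$. So $f$ kills $1+u$, and hence its restriction.

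Degree 1 is a retract of degree 2. For $k\geq3$ we have $Y_k\simeq Y_{k-1}\times_{Y_1}Y_2$, so the kernel of $\pi_1Y_k\to\pi_1Y_{k-1}\times\pi_1Y_2$ is abelian. By induction, the image of the perfect group $\Pi$ lies in this kernel, and is therefore trivial.
\end{proof}

\begin{lem}\label{lem:segal}
The initial 2-Segal space $Z$ under $X^+$ is a Segal space.
\end{lem}

\begin{proof}
By Lemma \ref{lem:products} and its dual, 2-Segal spaces form an exponential ideal. So $Z$ is a commutative monoid, and $f\colon X\to Z$ is a monoid map. As in that lemma, $Z$ is reduced. Let $H$ be the collection of edges $y$ such that $\Ext_Z(y,x)$ is contractible for every $x$.

For $b\in\mcE$, the first two inclusions $b\to b^{\oplus3}$ differ by an element of $\SL_3(\ZZ)$, so they agree in $h\Pl Z$. Apply Lemma \ref{lem:inclusions} with $W=Y=Z$ and $g=\id$, taking $\sigma$ to be the image of the first inclusion $b\to b^{\oplus2}$. We find that the identity of the nonempty space $\Ext_Z(fb,x)$ is nullhomotopic. Thus $fb\in H$.

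Using $Z_k\simeq Z_{k-1}\times_{Z_1}Z_2$ and induction, we see that the Segal map $Z_k\to Z_1^k$ has contractible fiber over $(x,y_2,\dots,y_k)$ whenever $y_2,\dots,y_k\in H$. Suppose that $\sigma\in Z_2$ has $d_2\sigma,d_0\sigma\in H$. The cases $k=2$ and $k=3$ show that the space of 3-simplices with $01$-edge $x$ and $123$-face $\sigma$ is contractible. This space is $\Ext_Z(d_1\sigma,x)$, so $d_1\sigma\in H$.

It follows that the simplices all of whose edges lie in $H$ form a Segal space $Z'\cin Z$. It contains the image of $X^+$ and is 2-Segal. Hence the identity of $Z$ factors through $Z'$, and $Z'=Z$.
\end{proof}

\begin{thm}\label{thm:exact}
Let $\mcE$ be an exact $\infty$-category, and let $B_\bullet K^\partial(\mcE)$ be the bar construction of its partial $K$-theory. For every 2-Segal space $Y$, the map
\[
\Map(B_\bullet K^\partial(\mcE),Y)\longrightarrow\Map(\core S_\bullet(\mcE),Y)
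\]
is the inclusion of the components of those maps which kill $e_1(b)$ for every $b\in\mcE$.
\end{thm}

\begin{proof}
The spaces $\Ext_{L_1X}(y,x)$ are contractible, so $X\to L_1X$ kills every $e_1(b)$. By Lemma \ref{lem:killPi}, it factors through the space $Z$ of Lemma \ref{lem:segal}. Conversely, $X\to Z$ factors through $L_1X$, because $Z$ is Segal. Any endomorphism of $Z$ or of $L_1X$ under $X$ is homotopic to the identity, by their universal properties. Hence $Z\simeq L_1X$.

It follows that the displayed map is the inclusion of those maps which kill $\Pi$. Such a map kills every $e_1(b)$, since it factors through $L_1X$. The converse is Lemma \ref{lem:killPi}.
\end{proof}

\section{Applications}\label{sec:applications}

We now return to the questions about quasi-2-Segal sets from the introduction, and then draw a consequence for additive functors.

\subsection{Homotopy 2-Segal sets}
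In this subsection we use quasi-categories as a model. Then $X=\core S_\bullet(\mcE)$ is a Reedy fibrant complete 2-Segal space, and its $0$th row $\Sset(\mcE)$ is a quasi-2-Segal set \cite[\S\S 4.2, 7]{Feller}. We write $p_1^*$ for the functor which views a simplicial set as a levelwise discrete simplicial space.

The \emph{Grothendieck monoid} $M(\mcE)$ is generated by the objects of $\mcE$, subject to $[0]=0$ and $[e]=[a]+[b]$ for every exact sequence $a\to e\to b$; see \cite{BG}. It is $\pi_0K^\partial(\mcE)$, since both corepresent maps from $X$ to nerves of monoids. For stable $\mcE$ it is $K_0(\mcE)$.

\begin{cor}\label{cor:tau2}
The initial 2-Segal set under $\core S_\bullet(\mcE)$ is the nerve of $M(\mcE)$. If $\mcE$ has exactly one zero object, then this nerve is also $\tau_2\Sset(\mcE)$.
\end{cor}

\begin{proof}
A map to a simplicial set kills all loops. The first statement therefore follows from Theorem \ref{thm:exact} by taking $\pi_0$ of the bar construction.

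For the second, we must show that a map from $\Sset(\mcE)$ to a 2-Segal set identifies any two vertices $x$ and $x'$ in the same component of $X_k$. The map $X_k\to X_0^{k+1}$ is a Kan fibration, and its base is contractible with one vertex. So $x$ and $x'$ are joined by a path within the fiber. By Reedy fibrancy, we may deform the constant prism on $x$ along this path to a map $\Delta[k]\times\Delta[1]\to\Sset(\mcE)$ from $x$ to $x'$ whose edges $\{i\}\times\Delta[1]$ are degenerate. In a 2-Segal set, a simplex whose edge $i\to i+1$ is degenerate is in the image of $s_i$ \cite{FGKPW}. Applying this to each top simplex of the prism shows that its two ends are identified.
\end{proof}

This explains the example in \cite[Appendix A.1]{Feller}. All filtrations with the same successive quotients are identified by $\tau_2$.

Let $J$ now denote the nerve of the free isomorphism. Following \cite[\S 7.1]{Feller}, an edge is a \emph{true equivalence} if it extends over $J$. The next corollary shows that true equivalences are not detected by $\tau_2$, or by any approximation of bounded dimension.

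\begin{cor}\label{cor:equivalences}
Let $\mcC$ be a stable quasi-category. Every map from $\Sset(\mcC)$ to a quasi-2-Segal set which is $d$-coskeletal for some $d$ sends all edges to true equivalences. In particular, this holds for $\Sset(\mcC)\to\tau_2\Sset(\mcC)$. However, only the zero objects of $\mcC$ are true equivalences in $\Sset(\mcC)$.
\end{cor}

\begin{proof}
Let $g\colon\Sset(\mcC)\to Y$ be such a map. We use the Quillen equivalences of \cite[\S 7]{Feller}. The complete 2-Segal space $t^!Y$ has $0$th row $Y$. The $n$-simplices of $(t^!Y)_k$ are the maps $\Delta[k]\times\Delta'[n]\to Y$, where $\Delta'[n]$ is the nerve of the contractible groupoid on $n+1$ objects. For $n>d$, the union of the faces of $\Delta'[n]$ contains its $d$-skeleton. So $(t^!Y)_k$ is $d$-coskeletal, and hence truncated.

The counit $p_1^*\Sset(\mcC)\to X$ is a trivial cofibration, so $g$ extends to a map $X\to t^!Y$. By Theorem \ref{thm:main}, this map factors up to homotopy through the bar construction of the group $K(\mcC)$, in which every edge extends over $J$. Since $\Map(p_1^*J,t^!Y)\to(t^!Y)_1$ is a Kan fibration, the image of every edge under $g$ extends over $J$.

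Every 2-Segal set is quasi-2-Segal \cite[\S 3]{Feller} and 3-coskeletal \cite[Cor.~1.7]{BOORS}, which gives the statement about $\tau_2$. Finally, completeness of $X$ says that every map $p_1^*J\to X$ is homotopic to a constant map, so its edges are zero objects.
\end{proof}

\subsection{Additive functors}
For truncated functors, the group completion hypothesis in the universality theorem turns out to be redundant.

\begin{cor}\label{cor:additive}
Let $F$ be an additive functor from stable $\infty$-categories to spaces, and let $\mcD$ be stable. If there is some $j\geq1$ such that $\pi_j(F(\mcD),x)=0$ for all $x$, then $F(\mcD)$ is grouplike. Consequently, $\core\to\tau_{\leq n}K$ is initial among maps to $n$-truncated additive functors.
\end{cor}

\begin{proof}
We first check that $F(S_\bullet(\mcD))$ is upper 2-Segal. The squares \eqref{eq:cube} for $S_\bullet(\mcD)$ are cartesian squares of stable $\infty$-categories, by the 2-Segal condition for all of the categories $\Fun([n],\mcD)$. Write $I=\{i<i'\}$. Under the equivalences $S_k(\mcD)\simeq\Fun(\{1,\dots,k\},\mcD)$, the two functors which delete $i'$ are restrictions to full subposets. Kan extension gives them fully faithful adjoints on both sides, so the squares are split Verdier squares.

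Let $\mcC$ be the stable $\infty$-category of exact endofunctors of $\mcD$. By the Yoneda lemma, a point $x\in F(\mcD)$ determines a map of commutative monoids
\[
f\colon\core S_\bullet(\mcC)\simeq\Map(\mcD,S_\bullet(\mcD))\longrightarrow F(S_\bullet(\mcD))
\]
with $f(\id)=x$. It factors through $\kappa$ by Theorem \ref{thm:main}. The object $\id\oplus\Sigma$ is zero in $K_0(\mcC)$, so $x+f(\Sigma)=0$ in $\pi_0F(\mcD)$. Hence $F(\mcD)$ is grouplike.

The functor $\tau_{\leq n}K$ is additive by fact (1) of Subsection \ref{sub:K}. The last statement now follows from the universality theorem.
\end{proof}

\appendix

\section{Additional Remarks}

\subsection{A remark about Hall algebras}
Hall algebras are obtained from 2-Segal spaces by taking homotopy cardinalities, which requires the spaces involved to have finitely many nonzero homotopy groups \cite{Toen}, \cite{DK}. This fails for periodic categories such as root categories. One might hope to repair the problem by passing to a quotient of the Waldhausen construction with better finiteness properties.

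Suppose, however, that $\Sigma^pb\simeq b$ for some $p\geq1$. Then the classes $e_{1+ip}(b)$ for $i\geq0$ all lie in the component of $b\oplus b$. If $\mcC$ is generated by such objects, Theorem \ref{thm:thick} shows that a map from $\core S_\bullet(\mcC)$ to a 2-Segal space $Y$ factors through $K$-theory as soon as each component of $Y_1$ is truncated. No uniform bound is needed. Such a quotient remembers only the $K_0$ class of an object.

\subsection{A remark about weaker Segal conditions}
The Segal dimension in Theorem \ref{thm:main} cannot be relaxed to the lower $(2m+1)$-Segal condition. Let $Y$ be the $m$-coskeleton of the simplicial set $\pi_0\core\Sm_\bullet(\mcC)$. The horns $\Lambda^I[N]$ with $|I|=m+2$ contain the $m$-skeleton of $\Delta[N]$, so $Y$ is lower $(2m+1)$-Segal, and in particular $(2m+2)$-Segal. It is also $0$-truncated. But $Y_m$ is the set of equivalence classes of objects of $\mcC$, so the canonical map to $Y$ distinguishes $b\oplus\Sigma b$ from $0$ whenever $b\neq0$. For $\mcC\neq0$, it therefore does not factor through $K$-theory.

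\end{document}
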